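\documentclass{article}
\usepackage{amsmath,amssymb}

\title{\textsf{The Relativised Finitary Andrews--Curtis Conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gp}{\mathit{gp}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill $\Box$\medskip}
\newcommand{\claim}[1]{\medskip\noindent\textsc{Claim #1.} }

\begin{document}
\maketitle

\begin{abstract}
Borovik, Lubotzky and Myasnikov conjectured that Andrews--Curtis
equivalence in a finite group with operators can be read off from the
abelianisation. We prove this for every group with operators that has
an ascending normal series with abelian or chief factors, in particular
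for all virtually soluble groups. For finite groups we go on to find a
complete invariant, a determinant with values in a quotient of $K_1$ of
a finite ring. It follows that the Andrews--Curtis conjecture for
simple homotopy equivalent $2$-complexes cannot be refuted by comparing
relators in finite or virtually soluble quotients. That conjecture and
the classical one are not settled here.
\end{abstract}

\section{Andrews--Curtis graphs of groups with operators}

Let a group $\Omega$ act on the right on a group $G$ by automorphisms.
Throughout, \emph{normal subgroups and quotients of $G$ are understood
to be $\Omega$-invariant}, and $\gp(Y)$ is the smallest normal subgroup
containing $Y$. Put
$$N_k(G,\Omega)=\{(u_1,\dots,u_k)\in G^k \mid \gp(u_1,\dots,u_k)=G\}.$$
An \emph{AC-move} changes one entry $u_i$ of a tuple into
\begin{enumerate}
\item[(1)] $u_iu_j^{\pm1}$ or $u_j^{\pm1}u_i$, where $j\ne i$;
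\item[(2)] $u_i^{-1}$; or
\item[(3)] $u_i^w$, where $w$ lies in the semidirect product $G\Omega$.
\end{enumerate}
These moves are the edges of the \emph{relativised Andrews--Curtis
graph} $\Delta_k^\Omega(G)$, whose vertex set is $N_k(G,\Omega)$. We
write $U\sim V$ for tuples in the same component. The conjecture of
Andrews and Curtis \cite{AC} says that the graph is connected when $G$
is free of rank $k\geqslant2$ and $\Omega$ is trivial.

Suppose first that $\Omega$ is trivial and $k\geqslant 2$. Borovik,
Lubotzky and Myasnikov \cite{BLM} showed that two tuples in
$N_k(G,\Omega)$, with $G$ finite, are equivalent as soon as their images
in $\Ab(G)=G/[G,G]$ are. Guyot \cite{Gu} proved the same for finitely
generated soluble groups, extending a theorem of Myasnikov \cite{My} on
free soluble groups. Some hypothesis on $G$ is needed: Sadofschi Costa
\cite{SC} has recently shown that the statement fails for the free
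product of two copies of the group of the figure-eight knot.

For general $\Omega$ and finite $G$, it was proved in \cite{BLM} that
$\Delta_k^\Omega(G)$, $k\geqslant 2$, is connected if $G$ is perfect or
if $k$ is larger than the least possible value. The remaining case was
left there as a conjecture.

\begin{quote}
\textsf{{\bf Relativised Finitary AC-Conjecture.}} If $G$ is finite and
the least $k$ with $N_k(G,\Omega)\neq\emptyset$ is at least $2$, then
the components of $\Delta_k^\Omega(G)$ are the preimages of those of
$\Delta_k^\Omega(\Ab(G))$.
\end{quote}

We prove it under a hypothesis much weaker than finiteness. Call $G$
\emph{layered} if it is the union of a continuous well-ordered ascending
chain of normal subgroups, starting from $1$, in which each factor
$G_{\alpha+1}/G_\alpha$ is either abelian or a minimal normal subgroup
of $G/G_\alpha$. Finite groups and virtually soluble groups are layered
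for every $\Omega$. So is every group with the minimal condition on
normal subgroups.

\begin{theorem}\label{th:lift}
Let $G$ be a layered $\Omega$-group and $k\geqslant2$. Two tuples in
$N_k(G,\Omega)$ are AC-equivalent if and only if their images in
$\Ab(G)$ are AC-equivalent. In particular, the Relativised Finitary
AC-Conjecture is true.
\end{theorem}

This contains the theorems of \cite{BLM,Gu,My} just quoted, and the
proof uses none of them.

Theorem~\ref{th:lift} leaves us with the module $\Ab(G)$. For finite
abelian groups without operators the components were found by Diaconis
and Graham \cite{DG}. In general the answer is as follows. Choose
$U=(u_1,\dots,u_k)\in N_k(G,\Omega)$ and let $I$ be the two-sided ideal
of $\Z\Omega$ generated by the coefficients $\lambda_i$ of all relations
$$u_1\lambda_1+\dots+u_k\lambda_k=0$$
that hold in $\Ab(G)$. Put
$$\Gamma=\Z\Omega/I,\qquad
\Wh_k(G,\Omega)=K_1(\Gamma)/\{[\pm\omega]\mid\omega\in\Omega\}.$$
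The ring $\Gamma$ may be zero, and then both groups are trivial. Assume
that $G$ has a finite chief series. We shall see that $I$ does not
depend on $U$, and that each $V\in N_k(G,\Omega)$ gives a basis of the
$\Gamma$-module $\Ab(G)/\Ab(G)I$. Thus $V=UX$ in this module for a
unique $X\in GL_k(\Gamma)$. Denote the class of $X$ in $K_1(\Gamma)$ by
$\det(U,V)$.

\begin{theorem}\label{th:det}
Let $G$ be an $\Omega$-group with a finite chief series, for instance a
finite one. Let $k\geqslant2$ and $U\in N_k(G,\Omega)$. Then
$V\mapsto\det(U,V)$ induces a bijection from the set of components of
$\Delta_k^\Omega(G)$ onto $\Wh_k(G,\Omega)$.
\end{theorem}

The invariant is of the same kind as the torsion used by Lustig and
Moriah \cite{LM} to distinguish Nielsen classes. The point of the theorem
is that it is complete.

If $G$ is finite and $\Omega$ is trivial, then $\Gamma=\Z/m\Z$, where
$m$ is the largest integer for which $G$ maps onto $(\Z/m\Z)^k$. The
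components correspond to $(\Z/m\Z)^*/\{\pm1\}$, as in \cite{DG,BLM}. For
an example with operators, let $\Omega=SL_n(q)$, $n\geqslant2$, and let
$\Ab(G)$ be the sum of $nk$ copies of the natural module. Then
$\Gamma=M_n(\mathbb F_q)$, and there are $q-1$ components if $nq$ is
even and $(q-1)/2$ if $nq$ is odd.

\section{Normal subgroups and two-complexes}

Relativised graphs were introduced in \cite{BKM} because a random walk
on them produces random elements of a normal subgroup of a black box
group. Theorem~\ref{th:det} says exactly which tuples such a walk can
reach.

\begin{corollary}
Let $N$ be a normal subgroup of a finite group $E$, let $k\geqslant2$
and let $U\in N_k(N,E)$. A tuple $V\in N_k(N,E)$ can be reached from $U$
if and only if $\det(U,V)$ is trivial in $\Wh_k(N,E)$. The graph
$\Delta_k^E(N)$ is connected if and only if this group is trivial.
\end{corollary}

Operators also appear as soon as one considers presentations of
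non-trivial groups. Let $F$ be a free group of finite rank, and let
$R=(r_1,\dots,r_k)$ and $S=(s_1,\dots,s_k)$ have the same normal closure
$N$ in $F$. They are vertices of $\Delta_k^F(N)$, and they define
$2$-complexes $K_R$ and $K_S$ with a common $1$-skeleton.

The Andrews--Curtis conjecture for $2$-complexes (see \cite{HAM})
asserts that simple homotopy equivalent finite $2$-complexes are related
by a $3$-deformation. In algebraic terms one allows AC-moves, changes of
basis in $F$, and \emph{stabilisations}, each of which adds a new
generator and the same letter as a new relator. One might try to refute
this by separating $R$ from $S$ in a quotient of $F$. For presentations
of the trivial group and finite quotients, \cite{BLM} shows that this
cannot work. We obtain the same conclusion for every fundamental group.

\begin{theorem}\label{th:complex}
Let $k\geqslant2$, and suppose that the identity map of the $1$-skeleton
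extends to a simple homotopy equivalence $K_S\to K_R$.
\begin{itemize}
\item[\rm(a)] The images of $R$ and $S$ are AC-equivalent in every
finite quotient of $F$.
\item[\rm(b)] After a suitable number of stabilisations, their images
are AC-equivalent in every layered quotient of the enlarged free group,
and so in every virtually soluble one.
\end{itemize}
\end{theorem}

No stabilisation is needed in (a). In the free group itself
stabilisations cannot be dispensed with: Barmak \cite{Bar} found simple
homotopy equivalent presentations of $\Z\times\Z$ that are not related
by AC-moves and changes of basis.

\section{Transvections}

A \emph{transvection} multiplies one entry of a tuple by an element of
the normal subgroup generated by the other entries. The side of the
multiplication does not matter. Every transvection is a product of
AC-moves. We write $U\approx V$ if $V$ can be obtained from $U$ by
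transvections, and we put
$$H(U)=\gp(u_1),\qquad K(U)=\gp(u_2,\dots,u_k).$$
So $G=H(U)K(U)$ for $U\in N_k(G,\Omega)$. Congruence of tuples modulo a
normal subgroup is meant entry by entry.

\begin{lemma}\label{le:moves}
Let $M$ be normal in $G$. If $U\approx V$ in $G/M$, then there is
$V'\approx V$ with $V'\equiv U \pmod M$. The same is true with $\sim$ in
place of $\approx$.
\end{lemma}
\pf Each transvection and each AC-move in $G/M$ lifts to one in $G$.
\done

\begin{lemma}\label{le:sandwich}
Let $M\leqslant H(U)\cap K(U)$ be normal in $G$, and let
$V\equiv U\pmod M$. If $M\leqslant H(V)$ or $M\leqslant K(V)$, then
$V\approx U$.
\end{lemma}
\pf If $M\leqslant K(V)$, then $V\approx(u_1,v_2,\dots,v_k)\approx U$.
If $M\leqslant H(V)$, then $V\approx(v_1,u_2,\dots,u_k)\approx U$.
\done

The next lemma is a version of Gasch\"utz's lemma \cite{Ga} for normal
generation.

\begin{lemma}\label{le:gas}
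Suppose that $G$ has a finite chief series and that
$N_k(G,\Omega)\ne\emptyset$. For each normal subgroup $M$, the map
$N_k(G,\Omega)\to N_k(G/M,\Omega)$ is onto.
\end{lemma}
\pf By induction we may assume that $M$ is minimal normal. Take any lift
$V$ of the given tuple and put $L=\gp(V)$. If $L\neq G$, then
$G=L\times M$.

If $M$ is non-abelian, choose $1\ne m\in M$. The normal subgroup
generated by $(v_1m,v_2,\dots,v_k)$ contains $[m,M]\neq1$, so it contains
$M$ and equals $G$.

If $M$ is abelian, it is a simple $\Z\Omega$-module; let $D$ be its
division ring of endomorphisms. Suppose that no tuple
$(v_1m_1,\dots,v_km_k)$ with $m_i\in M$ lies in $N_k(G,\Omega)$. Each of
them then generates a normal complement to $M$, which is the graph of an
$\Omega$-homomorphism $L\to M$ taking $v_i$ to $m_i$. Hence
$\Hom_\Omega(L,M)\cong M^k$. This $D$-space has finite dimension,
because $\Ab(L)$ has finite length. But the larger space
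$\Hom_\Omega(G,M)=\Hom_\Omega(L,M)\oplus D$ embeds in $M^k$ by
evaluation on a tuple from $N_k(G,\Omega)$, a contradiction. \done

\section{Proof of Theorem~\ref{th:lift}}

\begin{lemma}\label{le:layer}
Quotients of a layered group are layered. Every non-trivial normal
subgroup $B$ of a layered group $G$ contains a non-trivial normal
subgroup of $G$ that is abelian or minimal normal.
\end{lemma}
\pf For the first statement take the image of the chain. For the second,
the first term of the chain that meets $B$ non-trivially has the form
$G_{\alpha+1}$, and $B\cap G_{\alpha+1}$ embeds $G\Omega$-equivariantly
in $G_{\alpha+1}/G_\alpha$. \done

Equivalent tuples have equivalent images. For the converse, by
Lemma~\ref{le:moves} it is enough to show that
$$U,V\in N_k(G,\Omega),\quad U\equiv V \pmod{[G,G]}
\qquad\Longrightarrow\qquad U\approx V .$$
Suppose that $U\not\approx V$, and consider the normal subgroups $N$ for
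which $U\not\approx V$ in $G/N$. The union of a chain of such subgroups
is another one. Otherwise some $V'\approx V$ would be congruent to $U$
modulo the union, and hence modulo a member of the chain. By Zorn's
lemma there is a maximal such $N$, and we replace $G$ by $G/N$.

The new group $G$ is layered. It is non-abelian, since $U\neq V$ while
$U\equiv V$ modulo $[G,G]$. By maximality and Lemma~\ref{le:moves} it has
the following property.
\begin{quote}
$(*)$ For every $U'\approx U$ and every normal subgroup $M\neq1$, there
is $V'\in N_k(G,\Omega)$ with $V'\equiv U'\pmod M$ and
$V'\not\approx U'$.
\end{quote}

\claim{1} \emph{If $U'\approx U$, then $[H(U'),K(U')]=1$.}

\medskip
Write $H=H(U')$ and $K=K(U')$, and suppose that $[H,K]\neq1$. By
Lemma~\ref{le:layer} there is a normal subgroup
$1\ne T\leqslant[H,K]\leqslant H\cap K$ that is abelian or minimal
normal. In each of three cases we choose a normal subgroup
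$1\neq M\leqslant T$ such that the tuple $V'$ given by $(*)$ satisfies
$M\leqslant H(V')$ or $M\leqslant K(V')$. This will contradict
Lemma~\ref{le:sandwich}. Note that $H(V')M=H$ and $K(V')M=K$ for any
such choice.

\emph{Case 1: $T$ is non-abelian and minimal normal.} Take $M=T$. As
$G=H(V')K(V')$ does not centralise $T$, one of the two factors does not.
That factor meets $T$ non-trivially, so it contains $T$.

\emph{Case 2: $T$ is central in $G$.} Take $M=T$. Central factors do not
affect commutators, so
$$M\leqslant[H,K]=[H(V'),K(V')]\leqslant K(V').$$

\emph{Case 3: $T$ is abelian but not central.} Then $[T,K]\ne1$ or
$[T,H]\neq1$. If $[T,K]\neq1$, take $M=[T,K]$. Since $K=K(V')M$ and $M$
centralises $T$, we have $M=[T,K(V')]\leqslant K(V')$. Otherwise take
$M=[T,H]$; in the same way $M\leqslant H(V')$.

\claim{2} \emph{If $U'\approx U$, then $K(U')$ is central in $G$.}

\medskip
Let $g\in K(U')$. By Claim 1, applied to $U'$ and to
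$(u'_1g,u'_2,\dots,u'_k)$, both $u_1'$ and $u_1'g$ centralise $K(U')$.
Hence so does $g$. Thus $K(U')$ is abelian, and it commutes with $H(U')$
by Claim 1.

\medskip\noindent\textsc{Conclusion.} Apply Claim 2 to $U$ and to
$(u_1,u_2u_1,u_3,\dots,u_k)$. The elements $u_2,\dots,u_k$ and $u_2u_1$
are central, and they generate $G$ as a normal subgroup. So $G$ is
abelian, a contradiction. \done

\section{Modules of finite length}

In this section $A$ is a right module of finite length over
$\Lambda=\Z\Omega$, and $k\geqslant2$. For $U\in N_k(A,\Omega)$, let
$I_U$ be the two-sided ideal generated by the coefficients of the
relations among $u_1,\dots,u_k$.

\begin{lemma}\label{le:ring}
The ideal $I=I_U$ is independent of $U$. The ring $\Gamma=\Lambda/I$ is
right Artinian, and every tuple in $N_k(A,\Omega)$ gives a basis of the
$\Gamma$-module $A/AI$.
\end{lemma}
\pf The kernel of the map $\Lambda^k\to A/AI_U$ defined by $U$ consists
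of the columns with all entries in $I_U$. So $A/AI_U$ is free over
$\Lambda/I_U$ with basis $U$, and this ring is right Artinian. A
surjective endomorphism of a module of finite length is injective.
Therefore any $V\in N_k(A,\Omega)$ is also a basis, which gives
$I_V\subseteq I_U$. By symmetry the two ideals are equal. \done

Thus $\det(U,V)\in K_1(\Gamma)$ is defined, and
$\det(U,W)=\det(U,V)\det(V,W)$. A transvection has determinant $1$. The
moves (2) and (3) have determinants $[-1]$ and $[\omega]$ with
$\omega\in\Omega$. On passing to a quotient of $A$ the ideal $I$ can
only grow, and the determinant is replaced by its image. In particular,
the condition $\det(U,V)=1$ is inherited by quotients.

We use one result from $K$-theory. Right Artinian rings are semilocal.

\begin{fact}[Bass \cite{Bass}, Vaserstein \cite{Va}]\label{fact:K1}
If\/ $\Gamma$ is a semilocal ring and $k\geqslant2$, then
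$GL_k(\Gamma)\to K_1(\Gamma)$ is onto, and its kernel is the group
$E_k(\Gamma)$ generated by the elementary matrices.
\end{fact}

\begin{lemma}\label{le:complete}
If\/ $U,V\in N_k(A,\Omega)$ and $\det(U,V)=1$, then $U\approx V$.
\end{lemma}
\pf Let $A$ be a counterexample of least length. We shall show that $A$
is free over $\Gamma$. Let $\mathcal C$ be an equivalence class of the
relation $\det(U,V)=1$ that is not a single $\approx$-class. It is
closed under transvections. By the choice of $A$ and
Lemma~\ref{le:moves}:
\begin{quote}
$(**)$ For every $U\in\mathcal C$ and every submodule $M\neq0$, there is
$V\in\mathcal C$ with $V\equiv U\pmod M$ and $V\not\approx U$.
\end{quote}
Following an idea of \cite{BLM}, choose $U\in\mathcal C$ for which
$K=K(U)$ has least length. Put $H=u_1\Lambda$ and
$J=\{\lambda\in\Lambda\mid u_1\lambda=0\}$.

\claim{1} \emph{$A=H\oplus K$ and $KJ=0$.}

\medskip
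Let $g\in K$, and put $U'=(u_1+g,u_2,\dots,u_k)\in\mathcal C$ and
$M=H(U')\cap K$. If $M\ne0$, apply $(**)$ to $U'$ and $M$. The resulting
tuple $V$ has $K(V)\subseteq K$, so $K(V)=K$ by the choice of $U$. Then
$V\approx U'$ by Lemma~\ref{le:sandwich}, a contradiction. Hence
$(u_1+g)\Lambda\cap K=0$. Taking $g=0$ gives $A=H\oplus K$. For
$\lambda\in J$ the element $g\lambda=(u_1+g)\lambda$ lies in this
intersection, so it is zero.

\medskip
For $2\leqslant j\leqslant k$, let $K_j$ be the submodule generated by
the $u_i$ with $i\ne1,j$. By Claim 1 there is a well-defined epimorphism
$$\theta_j\colon H\to K/K_j,\qquad u_1\lambda\mapsto u_j\lambda+K_j .$$

\claim{2} \emph{Each $\theta_j$ is an isomorphism.}

\medskip
Otherwise take a simple submodule $M\subseteq\ker\theta_j$, and let $V$
be given by $(**)$ for $U$ and $M$. Then $v_1\Lambda+M=H$.

Suppose that $M\not\subseteq v_1\Lambda$. Then
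$A=v_1\Lambda\oplus M\oplus K$. The entries $v_2,\dots,v_k$ lie in
$M\oplus K$ and $V$ generates $A$, so $K(V)=M\oplus K$. As
$M\subseteq H$, we get $V\approx(u_1,v_2,\dots,v_k)\approx U$, a
contradiction.

So $M\subseteq v_1\Lambda=H$, and
$$V\approx(v_1,u_2,\dots,u_k)\approx
W=(v_1,u_2,\dots,u_j+v_1,\dots,u_k).$$
Let $m=v_1\lambda\in M$. Since $\theta_j(v_1)=u_j+K_j$ and
$\theta_j(m)=0$, we have $u_j\lambda\in K_j$. Hence
$m=(u_j+v_1)\lambda-u_j\lambda\in K(W)$. A transvection therefore turns
the first entry of $W$ into $u_1$. As $v_1\in u_1\Lambda$, a second one
turns the $j$th entry into $u_j$. Again $V\approx U$, and the claim
follows.

\medskip\noindent\textsc{Conclusion.} If $\sum u_i\lambda_i=0$, then
$\lambda_1\in J$ by Claim 1, and $\lambda_j\in J$ for $j\geqslant2$ by
Claim 2. Now $J$ annihilates $K$, hence also $K/K_2\cong H$, hence $A$.
The annihilator of $A$ is a two-sided ideal, so $AI=0$. Thus $A$ is a
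free $\Gamma$-module with basis $U$. By Fact~\ref{fact:K1}, each
$V\in\mathcal C$ equals $UX$ with $X\in E_k(\Gamma)$, and so
$V\approx U$. This contradicts the choice of $\mathcal C$. \done

\paragraph{Proof of Theorem~\ref{th:det}.} Put $A=\Ab(G)$. The image of
$\det(U,V)$ in $\Wh_k(G,\Omega)$ is unchanged by AC-moves on $V$.

Suppose that $V$ and $W$ have the same invariant, so that
$\det(V,W)=[\pm\omega]$ for some $\omega\in\Omega$. Applying moves (2)
and (3) to the first entry of $V$, we arrange that $\det(V,W)=1$. The
images of $V$ and $W$ in $A$ are then equivalent by
Lemma~\ref{le:complete}, and $V\sim W$ by Theorem~\ref{th:lift}.

Finally, each element of $K_1(\Gamma)$ is the class of some
$X\in GL_k(\Gamma)$. The basis $UX$ of $A/AI$ lifts to $N_k(G,\Omega)$
by Lemma~\ref{le:gas}, so every value is taken. \done

\section{Proof of Theorem~\ref{th:complex}}

Let $\pi=F/N$, and consider the cellular chain complexes of the
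universal covers of $K_S$ and $K_R$. In both, the image of the second
boundary map is the relation module $\Ab(N)$, and the $2$-cells map to
the classes of the relators.

The given equivalence is the identity in degrees $0$ and $1$ and an
isomorphism on $H_2$. It is therefore an isomorphism in degree $2$. Its
matrix $X\in GL_k(\Z\pi)$ satisfies $S=RX$ in $\Ab(N)$ and represents
the Whitehead torsion, up to sign. As the equivalence is simple,
$[X]=[\pm g]$ in $K_1(\Z\pi)$ for some $g\in\pi$.

(a) Let $G$ be the image of $N$ in a finite quotient of $F$, and take
$\Omega=F$. Since $N$ acts trivially on $\Ab(G)$, the ring $\Gamma$ is a
quotient of $\Z\pi$. The determinant of the images of $R$ and $S$ is the
image of $[X]$, which is trivial in $\Wh_k(G,F)$. Now apply
Theorem~\ref{th:det}.

(b) For some $j$, the block sum of $X$ with the $j\times j$ identity
matrix is a product of elementary matrices and
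$\mathrm{diag}(\pm g,1,\dots,1)$. Stabilise $j$ times, obtaining tuples
$R'$ and $S'$ with normal closure $N'$ in a free group $F'$. The
equality $S=RX$ persists in $\Ab(N')$, so $R'\sim S'$ in $\Ab(N')$.

Let $G$ be the image of $N'$ in a layered quotient of $F'$. Intersecting
the chain of that quotient with $G$ shows that $G$ is a layered
$F'$-group. The module $\Ab(G)$ is a quotient of $\Ab(N')$, so
Theorem~\ref{th:lift} completes the proof. \done

\subsection*{Final comments}

These results fall short of the Andrews--Curtis conjecture, in both its
classical form and its form for $2$-complexes. The proof of
Theorem~\ref{th:lift} needs an abelian or a minimal normal subgroup, and
a non-abelian free group has neither. The example in \cite{SC} shows
that the hypothesis cannot simply be dropped.

\end{document}
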